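\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Symmetry of Optimal Disclosure in Second-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who runs a second-price auction can often decide how much each bidder learns about his own value. For i.i.d.\ values, \citet{BHMSW22} found the best policy among those that treat all bidders alike: reveal low values and pool the values above a critical quantile. They left open whether the seller can earn more by informing different bidders differently. We prove that she cannot, for every number of bidders and every prior with finite mean. If the prior has no atoms, the optimal distribution of bids is moreover unique. The result does not follow from an averaging argument, and it fails both for a seller who also values welfare and in position auctions. The proof uses that revenue is linear in each bidder's distribution when the others are held fixed, an idea we take from the work of \citet{CCV24} on dynamic mechanisms.
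\end{abstract}

\section{Introduction}

In many auctions the seller controls what the bidders know. An advertising platform decides which attributes of a user each advertiser may target, and the seller of a firm decides which documents each acquirer may inspect. Better information sends the good to a bidder who values it more. It also spreads the bids apart, which weakens competition and can lower the price.

\citet{BHMSW22} resolved this trade-off for the second-price auction with independent and identically distributed values. The seller should tell a bidder his value when it is low, and otherwise tell him only that it lies above a threshold. The probability of the pooled event depends on the number of bidders and on nothing else.

This result assumes that all bidders receive the same kind of signal, although a platform can easily offer different targeting options to different advertisers. There are reasons to expect such discrimination to pay. Two uninformed bidders put a floor under the price, and the remaining bidders can then be used to pursue high prices. Furthermore, when the seller designs the auction together with the signals, optimal signals are asymmetric even for symmetric bidders \citep{BP07}.

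\citet{BHMSW22} leave open whether symmetry is without loss in the second-price auction. To the best of our knowledge, the answer was understood only for at most three bidders and for deviations that alter the signal of a single bidder. This is the question we address: can a seller who runs a second-price auction ever gain by informing identical bidders differently?

\subsection{Our Results}

We show that the answer is no. There are $n\ge2$ bidders whose values are drawn independently from a distribution $F$ on $[0,\infty)$ with finite mean. A \emph{policy} gives each bidder a signal about his own value. Signals are drawn independently across bidders, but each bidder may have a different signal structure. Let
\[
\varphi(s)=1-(1-s)^n-ns(1-s)^{n-1}
\]
be the probability of at least two successes in $n$ trials with success probability $s$. Let $s^*$ maximize $\varphi(s)/s$ on $(0,1]$, and let $C=\varphi(s^*)/s^*$. For example, $s^*=3/4$ and $C=9/8$ when $n=3$. \emph{Upper pooling} is the signal that pools the highest values, of total probability $s^*$, and reveals all others. It randomizes at the threshold if $F$ has an atom there.

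Our first result is that the symmetric solution of \citet{BHMSW22} is optimal without any symmetry restriction.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and every prior with finite mean, using upper pooling for every bidder maximizes the expected revenue of the second-price auction among all policies.
\end{theorem}

Our second result is that, for continuous priors, any asymmetry in the distribution of bids strictly lowers revenue.

\begin{theorem}\label{thm:unique}
If the prior has no atoms, then under every optimal policy the bid of every bidder has the same distribution as under upper pooling.
\end{theorem}

The usual way to prove such a statement is to replace every bidder's bid distribution by the average of all of them. The next example shows that this can lose revenue. It also shows that Theorem~\ref{thm:unique} needs its hypothesis.

\begin{example}\label{ex:average}
There are three bidders, each with value $1$ with probability $3/4$ and value $0$ otherwise. Upper pooling coincides with full disclosure and earns $27/32$. If the seller tells the first bidder nothing, he bids $3/4$, and the revenue is $\frac9{16}+\frac6{16}\cdot\frac34=\frac{27}{32}$ again. Now give each bidder the average of these three bid distributions. The revenue drops to $\frac34\varphi(\frac56)+\frac14\varphi(\frac12)=\frac{59}{72}$.
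\end{example}

The conclusion also depends on the precise objective.

\begin{example}\label{ex:welfare}
There are three bidders, each with value $1$ with probability $1/10$ and value $0$ otherwise. The seller maximizes two thirds of the revenue plus one third of the welfare. Under a symmetric policy, let $s(t)$ be the probability that a bid exceeds $t$. The objective equals $\int(s+s^2-s^3)\,dt\le\frac54\int s\,dt=0.125$. If instead one bidder learns everything and the other two learn nothing, revenue is $0.1$ and welfare is $0.19$. The objective is then $0.13$.
\end{example}

Section~\ref{sec:general} shows that asymmetric policies can also raise pure revenue in position auctions. It further derives a sharp inequality for independent random variables that need not be identically distributed.

\subsection{Technical Overview}

Let $q_i(t)$ be the probability that bidder $i$ bids more than $t$. The revenue is $\int\Phi(q(t))\,dt$, where $\Phi(q)$ is the probability of at least two successes in independent trials with probabilities $q_1,\dots,q_n$. It is thus a functional of $n$ monotone functions. It is neither convex nor concave, but it is affine in each function separately.

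\citet{CCV24} meet the same structure in a dynamic market, with one monotone allocation function per period. They freeze all functions but one and pass to an extreme point of the remaining linear problem, which is a step function. We use this principle three times. First, the coefficient of bidder $i$ in the frozen problem, $\partial_i\Phi$, serves as his shadow price, and a monotone price is handled by splitting it into single steps. Second, to check that a plane lies above $\Phi$ on a box, we optimize one bidder at a time and are left with the vertices. Third, to compare asymmetric points with symmetric ones, we freeze all bidders but two and solve a linear problem with one side constraint. The coordinates that make this last problem linear, the sum and the product of two probabilities, are those of \citet{H56}.

Separate linearity alone does not explain why the bidders should be treated equally. The natural certificate would be a shadow price common to all bidders, and no such certificate exists. For three bidders it would require $\Phi(q)\le\frac38(q_1+q_2+q_3)$, which fails at $(1,1,0)$.

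Our way around this is that a given policy visits only a \emph{monotone path} $t\mapsto q(t)$ in the cube. We let the prices depend on the bidder and on this path. Since the bidders share a prior, only the sum of their prices enters the final bound. We therefore have to split a total price $\gamma$ among the bidders, monotonically in $\gamma$, so that the resulting plane lies above $\Phi$ along the path and has the same intercept as in the symmetric problem (Lemma~\ref{lem:prices}).

Where competition is strong enough, bidders are substitutes and we can use tangent planes of $\Phi$ (Lemmas~\ref{lem:basic} and~\ref{lem:below}). Among such planes with a given total slope, the symmetric one has the largest intercept (Lemma~\ref{lem:intercept}). The path may also enter this region late, after two bidders have become very likely to bid. That is the price-floor policy mentioned above, and we bound it with an explicit plane (Lemma~\ref{lem:boundary}).

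\subsection{Further Related Literature}

With affiliated values, public information raises revenue \citep{MW82}. With private values the seller may prefer to withhold information \citep{G04}, and with two bidders she prefers to disclose nothing \citep{B09}. Signaling in advertising auctions has also been studied algorithmically, for public signals by \citet{EFGPT14} and for private ones by \citet{BBX18}. In those models signals may be correlated across bidders, which we do not allow.

With a single distribution to choose, problems like ours can be solved through extreme points \citep{KMS21} or through convex price functions \citep{DM19}. Our monotone prices are derivatives of such price functions. What is new is that they are chosen separately for each bidder, as a function of the policy being bounded.

In probability, optimizing over independent random variables one at a time goes back to \citet{H55}. For i.i.d.\ samples, bounding an expected order statistic by concavification is due to \citet{M53}, and \citet{P21} gives sharp bounds for nonnegative variables with known mean. \citet{TW26} study a converse problem, in which a seller knows the distribution of an order statistic but not the distributions of the individual bidders.

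\section{Model}

One good is sold by a second-price auction without a reserve. We write $[n]=\{1,\dots,n\}$, $\one=(1,\dots,1)$ and $S(t)=1-F(t)$. Inequalities between vectors are coordinatewise.

\paragraph{The bidders.}
Bidder $i$ has value $v_i$ and observes only a signal about it. The pairs of value and signal are independent across bidders. He follows the weakly dominant strategy of bidding his posterior mean $w_i$, so the bids are independent. Let $q_i(t)=\P(w_i>t)$. Jensen's inequality gives $\E(w_i-x)^+\le\E(v_i-x)^+$, that is,
\begin{equation}\label{eq:F}
\int_x^\infty q_i(t)\,dt\le\int_x^\infty S(t)\,dt\quad\text{for all }x\ge0,\text{ with equality at }x=0.\tag{F}
\end{equation}
These are the only properties of a policy that we use.

\paragraph{The seller.}
For $q\in[0,1]^n$, consider independent trials in which trial $i$ succeeds with probability $q_i$. Let $N_A$ count the successes in $A\subseteq[n]$. We write $N$, $N_{-i}$ and $N_{-ij}$ when $A$ is $[n]$, $[n]\setminus\{i\}$ and $[n]\setminus\{i,j\}$. The function $\Phi(q)=\P(N\ge2)$ is affine in each coordinate. The price exceeds $t$ exactly when at least two bids do, so the expected revenue is
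\begin{equation}\label{eq:rev}
\rev=\int_0^\infty\Phi(q(t))\,dt.\tag{rev}
\end{equation}

If $n=2$, then $s^*=1$ and upper pooling reveals nothing. We have $\E\min(w_1,w_2)\le\E v_1$, with equality only if $w_1=w_2$ almost surely, which by independence makes both bids constant. This proves both theorems for $n=2$. From now on, $n\ge3$.

\paragraph{The symmetric benchmark.}
We have $\Phi(s\one)=\varphi(s)$ and $\varphi'(s)=n(n-1)s(1-s)^{n-2}$. Thus $\varphi$ is strictly convex up to $1/(n-1)$ and strictly concave afterwards. The function $s\varphi'(s)-\varphi(s)$ rises from $0$ and then falls to $-1$, so $s^*$ is unique and
\[
\tfrac1{n-1}<s^*<1,\qquad\varphi'(s^*)=C,\qquad\varphi'(1)=0.
\]
The least concave majorant $\bar\varphi$ of $\varphi$ equals $Cs$ on $[0,s^*]$ and $\varphi(s)$ on $[s^*,1]$.

Let $t^*=\min\{t\ge0:S(t)\le s^*\}$ and $w^*=t^*+\frac1{s^*}\int_{t^*}^\infty S$. Under upper pooling, $q_i(t)$ equals $S(t)$ for $t<t^*$, equals $s^*$ on $[t^*,w^*)$, and vanishes afterwards. Its revenue is therefore
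\begin{equation}\label{eq:benchmark}
\int_0^{t^*}\varphi(S(t))\,dt+C\int_{t^*}^\infty S(t)\,dt=\int_0^\infty\bar\varphi(S(t))\,dt.
\end{equation}

For $\gamma\ge0$, let $\varphi^*(\gamma)=\max_{s\in[0,1]}\{\varphi(s)-\gamma s\}$. Taking $s=0$, $s=s^*$ and $s$ close to $1$ gives
\begin{equation}\label{eq:conj}
\varphi^*(\gamma)\ge\max\{0,\;s^*(C-\gamma)\},\qquad\text{and}\qquad\varphi^*(\gamma)>1-\gamma\ \text{ if }\gamma>0.
\end{equation}
For $\gamma\in[0,C)$ the maximizer is unique. It is the point $s_\gamma\in(s^*,1]$ with $\varphi'(s_\gamma)=\gamma$. Since also $\varphi^*(C)=0$,
\begin{equation}\label{eq:fenchel}
\bar\varphi(s)=\varphi^*(\gamma)+\gamma s\qquad\text{for }\gamma=\bar\varphi'(s).
\end{equation}

\section{Optimal Policies for the Second-Price Auction}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:unique}. Lemmas~\ref{lem:basic} to~\ref{lem:boundary} supply planes that lie above $\Phi$ at all points comparable with a given point. Lemma~\ref{lem:intercept} bounds their intercepts, and Lemma~\ref{lem:prices} assembles them into shadow prices. The proofs of Lemmas~\ref{lem:below} and~\ref{lem:boundary} are computational and are given in Section~\ref{sec:vertices}.

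The tangent plane of $\Phi$ at $q$ is $r\mapsto g(q)+\nabla\Phi(q)\cdot r$. Its intercept and its total slope are
\[
g(q)=\Phi(q)-q\cdot\nabla\Phi(q),\qquad\Gamma(q)=\sum_i\partial_i\Phi(q).
\]
Let $o_i=q_i/(1-q_i)\in[0,\infty]$ be the odds of trial $i$, and let $O_A=\sum_{i\in A}o_i$. If all odds in $A$ are finite, then
\begin{equation}\label{eq:odds}
\P(N_A=\ell)=\P(N_A=0)\,e_\ell(A),
\end{equation}
where $e_\ell(A)$ is the $\ell$-th elementary symmetric polynomial of $(o_i)_{i\in A}$. Let $\omega(q)$ be the sum of the $n-2$ smallest odds. It is continuous and nondecreasing as a map into $[0,\infty]$. The \emph{competitive region} is the compact set
\[
K=\{q\in[0,1]^n:\omega(q)\ge1\}.
\]
If $q\in K$ and $r\ge q$, then $r\in K$.

\begin{lemma}\label{lem:basic}
For every $q$,
\begin{equation}\label{eq:gGamma}
g(q)=\P(N\ge2)-2\P(N=2),\qquad\Gamma(q)=(n-1)\P(N=1)+2\P(N=2).
\end{equation}
For $q\in K$ the following hold.
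\begin{enumerate}
\item[(a)] $\partial_i\partial_j\Phi(q)\le0$ for all $i,j$.
\item[(b)] If $r\ge q$, then $\nabla\Phi(r)\le\nabla\Phi(q)$ and $\Phi(r)\le g(q)+\nabla\Phi(q)\cdot r$.
\item[(c)] If $q_i\le q_j$, then $\partial_i\Phi(q)\le\partial_j\Phi(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_i\Phi=\P(N_{-i}=1)$. The event $N_{-i}=1$ holds for the $n-1$ failed trials when $N=1$, for the two successful trials when $N=2$, and in no other case. This gives \eqref{eq:gGamma}.

Next, $\partial_i^2\Phi=0$, and for $i\ne j$ we have $\partial_i\partial_j\Phi=\P(N_{-ij}=0)-\P(N_{-ij}=1)$. On $K$ this is nonpositive, by \eqref{eq:odds} if the relevant odds are finite and trivially otherwise. This proves (a). Integrating along the segment from $q$ to $r$ gives (b). Finally, $\partial_j\Phi-\partial_i\Phi=(q_i-q_j)\,\partial_i\partial_j\Phi$ gives (c).
\end{proof}

Points below $q$ may lie outside $K$. The tangent plane still bounds $\Phi$ there, provided we raise a negative intercept to zero.

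\begin{lemma}\label{lem:below}
If $q\in K$ and $0\le r\le q$, then $\Phi(r)\le\max\{0,g(q)\}+\nabla\Phi(q)\cdot r$.
\end{lemma}

On the boundary of the competitive region, a positive intercept can be traded for steeper slopes.

\begin{lemma}\label{lem:boundary}
Suppose that $\omega(q)=1$ and $g(q)>0$. There is a vector $\hat\lambda\ge\nabla\Phi(q)$ such that $\Phi(r)\le\hat\lambda\cdot r$ whenever $r\le q$ or $r\ge q$, and
\[
\Gamma(q)+(n-1)g(q)\le\sum_i\hat\lambda_i\le C.
\]
\end{lemma}

The next lemma is the step at which symmetry appears.

\begin{lemma}\label{lem:intercept}
Every $q\in K$ satisfies $g(q)\le\varphi^*(\Gamma(q))$. If equality holds and $0<\Gamma(q)<C$, then $q=s_{\Gamma(q)}\one$.
\end{lemma}

\begin{proof}
Let $\Delta=g-\varphi^*\circ\Gamma$, and let $q$ maximize $\Delta$ on $K$. Assume that $\Delta(q)\ge0$, $g(q)>0$ and $\Gamma(q)>0$. We first show that all coordinates of $q$ are then equal. Order them as $q_1\ge\dots\ge q_n$.

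If $\omega(q)=1$, Lemma~\ref{lem:boundary} gives $0<g\le(C-\Gamma)/(n-1)<s^*(C-\Gamma)$, so $\Delta(q)<0$ by \eqref{eq:conj}. If $q_2=1$, then \eqref{eq:gGamma} gives $g=1-\Gamma$, and again $\Delta(q)<0$ by \eqref{eq:conj}. Hence $\omega(q)>1$ and $q_2<1$.

Suppose that $q_1>q_n$. Freeze $q_2,\dots,q_{n-1}$, and let $p_\ell$ be the probability of exactly $\ell$ successes among these trials. Their odds are finite and sum to more than one, so $p_1>p_0>0$. With $\sigma=q_1+q_n$ and $\pi=q_1q_n$,
\[
\P(N=\ell)=(1-\sigma+\pi)p_\ell+(\sigma-2\pi)p_{\ell-1}+\pi p_{\ell-2}.
\]
By \eqref{eq:gGamma}, $g$ and $\Gamma$ are affine in $(\sigma,\pi)$, with coefficients
\begin{align*}
g_\sigma&=2p_2-p_1,&\Gamma_\sigma&=(n-1)p_0-(n-3)p_1-2p_2,\\
g_\pi&=-p_0+3p_1-2p_2,&\Gamma_\pi&=-2(n-2)p_0+(n-5)p_1+2p_2.
\end{align*}
Move $(\sigma,\pi)$ in the direction $(\Gamma_\pi,-\Gamma_\sigma)$. This keeps $\Gamma$ fixed and changes $g$ at the rate
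\[
g_\sigma\Gamma_\pi-g_\pi\Gamma_\sigma=(n-1)(p_1-p_0)^2+\bigl[(n-3)p_1^2-2(n-2)p_0p_2\bigr].
\]
By Cauchy--Schwarz, the $n-2$ frozen odds satisfy $2e_2\le\frac{n-3}{n-2}e_1^2$. The bracket is therefore nonnegative by \eqref{eq:odds}, and the rate is positive.

We check that a small move corresponds to a point of $K$. The strict inequalities $\sigma^2>4\pi$ and $0<\sigma<2$ persist. So the roots of $x^2-\sigma x+\pi$ stay in $[0,1]$ as long as $\pi\ge0$ and $1-\sigma+\pi\ge0$. If $\pi=0$, then $q_n=0$, and $\pi$ changes at the rate $-\Gamma_\sigma=-\partial_1\Gamma(q)$, which is nonnegative by Lemma~\ref{lem:basic}(a). The quantity $1-\sigma+\pi$ changes at the rate $-\Gamma_\sigma-\Gamma_\pi=(n-3)p_0+2p_1>0$. Finally, $\omega>1$ persists by continuity. The move thus increases $\Delta$ within $K$, a contradiction. We conclude that $q=s\one$ for some $s$.

At such a point $\Gamma=\varphi'(s)$ and $g=\varphi(s)-s\Gamma\le\varphi^*(\Gamma)$. If the maximum of $\Delta$ were positive, a maximizer would have $g>0$, and also $\Gamma>0$ because $g\le1=\varphi^*(0)$. It would be symmetric and have $\Delta\le0$, which is absurd. So $\Delta\le0$ on $K$. A point with $\Delta=0$ and $0<\Gamma<C$ is a maximizer with $g>0$. It is therefore of the form $s\one$ with $\varphi(s)-s\Gamma=\varphi^*(\Gamma)$, which means $s=s_\Gamma$.
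\end{proof}

By a \emph{path} we mean a continuous, coordinatewise nondecreasing curve from $0$ to $\one$. Any two points of a path are comparable.

\begin{lemma}\label{lem:prices}
For every path there is a nondecreasing map $\lambda\colon[0,C]\to[0,\infty)^n$ with $\sum_i\lambda_i(\gamma)\le\gamma$ such that
\begin{equation}\label{eq:plane}
\Phi(r)\le\varphi^*(\gamma)+\lambda(\gamma)\cdot r\qquad\text{for all $\gamma\in[0,C]$ and all $r$ on the path.}
\end{equation}
If equality holds for some $r$ on the path and some $\gamma\in(0,C)$, then the path passes through $s_\gamma\one$.
\end{lemma}

\begin{proof}
Let $q^\circ$ be the first point of the path in $K$, so that $\omega(q^\circ)=1$. Put $\Gamma^\circ=\Gamma(q^\circ)$. From $q^\circ$ onwards, $\nabla\Phi$ is nonincreasing by Lemma~\ref{lem:basic}(b), and $\Gamma$ goes continuously from $\Gamma^\circ$ to $\Gamma(\one)=0$.

\emph{Case $\gamma\le\Gamma^\circ$.} Let $q^\gamma$ be the first point of the path in $K$ at which $\Gamma=\gamma$, and set $\lambda(\gamma)=\nabla\Phi(q^\gamma)$. This is nondecreasing in $\gamma$. By Lemmas~\ref{lem:basic}(b), \ref{lem:below} and~\ref{lem:intercept}, every $r$ on the path satisfies
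\[
\Phi(r)-\lambda(\gamma)\cdot r\le\max\{0,g(q^\gamma)\}\le\varphi^*(\gamma).
\]
For $\gamma\in(0,C)$ we have $\varphi^*(\gamma)>0$, so equality forces $q^\gamma=s_\gamma\one$ by Lemma~\ref{lem:intercept}.

\emph{Case $\Gamma^\circ<\gamma\le C$.} If $g(q^\circ)\le0$, set $\lambda(\gamma)=\nabla\Phi(q^\circ)$. Then $\Phi(r)\le\lambda(\gamma)\cdot r$ on the path. If $g(q^\circ)>0$, take $\hat\lambda$ from Lemma~\ref{lem:boundary} and let $\hat\Gamma$ be the sum of its coordinates. Set
\[
\lambda(\gamma)=\xi\,\nabla\Phi(q^\circ)+(1-\xi)\hat\lambda,\qquad\xi=\frac{(\hat\Gamma-\gamma)^+}{\hat\Gamma-\Gamma^\circ}.
\]
This continues $\lambda$ monotonically, and its coordinates sum to $\min\{\gamma,\hat\Gamma\}$. Averaging the two planes gives, on the path,
\[
\Phi(r)-\lambda(\gamma)\cdot r\le\xi\,g(q^\circ)\le\frac{(\hat\Gamma-\gamma)^+}{n-1}.
\]
In both situations $\Phi(r)-\lambda(\gamma)\cdot r\le(C-\gamma)/(n-1)$. By \eqref{eq:conj} this is at most $\varphi^*(\gamma)$, and strictly less if $\gamma<C$.
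\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a policy. The points $q(t)$, together with $0$ and $\one$, form a totally ordered set. Taking its closure and joining the ends of every gap by a segment produces a path. Let $\lambda$ be given by Lemma~\ref{lem:prices}, and put $\gamma(t)=\bar\varphi'(S(t))$.

Each function $h_i(t)=\lambda_i(\gamma(t))$ is bounded, nonnegative and nondecreasing. It is the integral over $a\ge0$ of the indicators of the sets $\{h_i>a\}$, and each such set is empty or a half-line. Applying \eqref{eq:F} to each of these single steps gives $\int h_iq_i\le\int h_iS$. By \eqref{eq:rev}, \eqref{eq:plane} and \eqref{eq:fenchel},
\begin{align*}
\rev&\le\int_0^\infty\Bigl(\varphi^*(\gamma(t))+\sum_ih_i(t)q_i(t)\Bigr)dt\\
&\le\int_0^\infty\bigl(\varphi^*(\gamma(t))+\gamma(t)S(t)\bigr)\,dt=\int_0^\infty\bar\varphi(S(t))\,dt.
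\end{align*}
By \eqref{eq:benchmark}, this is the revenue of upper pooling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For an optimal policy, \eqref{eq:plane} holds with equality at $(\gamma(t),q(t))$ for almost every $t$. Since $S$ is continuous and $S(0)=1$, the values $S(t)$ at such $t$ are dense in $(s^*,1)$. By Lemma~\ref{lem:prices}, the path contains the diagonal segment from $s^*\one$ to $\one$. All its other points lie in the box $[0,s^*]^n$. As $s^*\one\in K$ and $\Gamma(s^*\one)=C$, the first case of the construction applies to every $\gamma$. Two points of the path in $K$ with the same value of $\Gamma$ have the same gradient, so $\lambda(\gamma)=\frac\gamma n\one$.

Write $\bar r$ for the average coordinate of $r$, and let $f(r)=\Phi(r)-C\bar r$. We first locate the zeros of $f$ in the box. Let $f_m$ be its value at a vertex with $m$ nonzero coordinates, and let $d_m=ms^*(1-s^*)^{m-1}$. Since $C/n=d_{n-1}$,
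\[
f_{m+1}-f_m=s^*(d_m-d_{n-1}),\qquad f_0=f_{n-1}=f_n=0.
\]
The sequence $d_m$ is strictly log-concave, and $0=d_0<d_{n-1}<d_{n-2}$ because $s^*>1/(n-1)$. So for $0\le m\le n-2$ the increments are first negative and then positive, with at most one zero in between. Hence $f_m<0$ for $1\le m\le n-2$. Since $f$ is affine in each coordinate, it is nonpositive on the box. It vanishes only at the origin and at points with at most one coordinate below $s^*$.

Let $t<t^*$, so that $\gamma=\gamma(t)<C$. A point $r$ of the box has $\Phi(r)-\gamma\bar r\le(C-\gamma)s^*<\varphi^*(\gamma)$. On the diagonal segment, equality in \eqref{eq:plane} holds only at $S(t)\one$. Therefore $q(t)=S(t)\one$ for almost every $t<t^*$. By monotonicity and continuity of $S$, the point $q(t)$ lies in the box for $t\ge t^*$. By \eqref{eq:F}, $\int_{t^*}^\infty q_i=\int_{t^*}^\infty S$ for every $i$.

For almost every $t\ge t^*$ we have $f(q(t))=0$. So either $q(t)=0$, or all coordinates but at most one equal $s^*$. The exceptional coordinate is the same for all such $t$, because the points $q(t)$ are comparable; say it is the first. For $j\ge2$, the function $q_j$ takes only the values $s^*$ and $0$ beyond $t^*$, and its integral forces the jump to be at $w^*$. Finally, $q_1\le q_2$ beyond $t^*$, and the two have equal integrals. Thus every $q_i$ agrees with upper pooling almost everywhere, and everywhere by right-continuity.
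\end{proof}

\section{Proofs of Lemmas~\ref{lem:below} and~\ref{lem:boundary}}\label{sec:vertices}

Both lemmas bound a function $r\mapsto\Phi(r)-\lambda\cdot r$ on the box $0\le r\le q$. This function is affine in each coordinate. Optimizing one coordinate at a time shows that its maximum is attained at a vertex $q_A$, which agrees with $q$ on a set $A$ and vanishes elsewhere. We write
\[
f(A)=\Phi(q_A)-\lambda\cdot q_A.
\]
If $y=O_A\le1$, the inequality $(\ell+1)e_{\ell+1}(A)\le y\,e_\ell(A)$ gives
\begin{equation}\label{eq:tail}
\sum_{\ell\ge2}e_\ell(A)\le\frac{3\,e_2(A)}{3-y},\qquad e_2(A)\le\frac{y^2}2.
\end{equation}
We start by showing that a profitable vertex cannot omit a bidder with small odds.

\begin{claim}\label{cl:small}
Let $J\subseteq[n]$ have finite odds. Let $\lambda\ge0$ be such that, for all $i,j\in J$,
\begin{equation}\label{eq:order}
o_i\le o_j\quad\Longrightarrow\quad\lambda_i\le\lambda_j\ \text{ and }\ \frac{\lambda_i}{1+o_i}\ge\frac{\lambda_j}{1+o_j}.
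\end{equation}
Let $A$ be an inclusion-maximal maximizer of $f$ among the subsets of $J$. If $f(A)>0$ and $y=O_A\le1$, then $o_j>1-y$ for every $j\in J\setminus A$.
\end{claim}

\begin{proof}
Let $a_\ell=\P(N_A=\ell)$, and fix $j\in J\setminus A$. Adding $j$ strictly lowers $f$, so $\lambda_j>a_1=a_0y$. Let $i\in A$ have $q_i>0$. Removing $i$ does not raise $f$, so $\lambda_i\le\P(N_{A\setminus\{i\}}=1)$. This probability is at most $a_1$, because
\[
a_1-\P(N_{A\setminus\{i\}}=1)=q_i\,\P(N_{A\setminus\{i\}}=0)\,(1-O_{A\setminus\{i\}})\ge0.
\]
Thus $\lambda_i<\lambda_j$, and \eqref{eq:order} gives $o_i<o_j$. Using $q_i=o_i/(1+o_i)$, \eqref{eq:order} and \eqref{eq:tail}, we obtain
\[
\frac{3a_0y^2}{2(3-y)}\ge\Phi(q_A)>\lambda\cdot q_A\ge\frac{y\lambda_j}{1+o_j}\ge\frac{a_0y^2}{1+o_j}.
\]
Hence $o_j>1-2y/3\ge1-y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:below}]
Slightly lowering the coordinates that equal $1$ keeps $q$ in $K$. By continuity we may therefore assume that all odds are finite. Let $\lambda=\nabla\Phi(q)$. By \eqref{eq:odds},
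\[
\lambda_i=\P(N=0)\,(1+o_i)\,(O_{[n]}-o_i).
\]
Together with Lemma~\ref{lem:basic}(c), this gives \eqref{eq:order} for $J=[n]$. Let $A$ be an inclusion-maximal maximizer of $f$, and assume that $f(A)>0$. Since $f([n])=g(q)$, we must show that $f(A)\le f([n])$.

Let $B=[n]\setminus A$ and $y=O_A$. Write $a_\ell=\P(N_A=\ell)$, $b_\ell=\P(N_B=\ell)$ and $b_{\ge\ell}=\P(N_B\ge\ell)$. We have $\Phi(q)-\Phi(q_A)=a_1b_{\ge1}+a_0b_{\ge2}$. Also $\lambda\cdot q_B=\E[N_B;N=2]=a_1b_1+2a_0b_2$. Since $a_1=a_0y$,
\begin{equation}\label{eq:diff}
f([n])-f(A)=a_0\bigl[(1+y)b_{\ge3}-(1-y)b_2\bigr].
\end{equation}
This is nonnegative if $y\ge1$, so assume $y<1$. Then $|B|\ge3$, because $q\in K$.

Let $j$ have the smallest odds in $B$, and write $u=o_j$. By Claim~\ref{cl:small}, $\rho=u/(1-y)$ exceeds $1$. Let $c_\ell$ and $c_{\ge\ell}$ denote the probabilities of exactly $\ell$ and at least $\ell$ successes in $D=B\setminus\{j\}$. We have $b_{\ge3}\ge q_jc_{\ge2}$ and $b_2\le(1-q_j)c_{\ge2}+q_jc_1$. After dividing by $q_j$, we see that \eqref{eq:diff} is nonnegative as soon as
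\begin{equation}\label{eq:goal}
(1+y-1/\rho)\,c_{\ge2}\ge(1-y)\,c_1.
\end{equation}

\emph{Case $\rho\ge3/(1+y)$.} The set $D$ has at least two elements, each with odds at least $u$. Hence $2e_2(D)=\sum_{i\in D}o_i(O_D-o_i)\ge uO_D$, that is, $c_2\ge uc_1/2$. The left side of \eqref{eq:goal} is then at least $(2/\rho)(uc_1/2)=(1-y)c_1$.

\emph{Case $1<\rho<3/(1+y)$.} The inequality $f(A)>0$ reads $a_1b_1+2a_2b_0<\P(N_A\ge2)$. We substitute $b_0=c_0/(1+u)$ and $b_1=(c_1+uc_0)/(1+u)$, and apply \eqref{eq:tail}, to get
\[
y(c_1+uc_0)<e_2(A)\Bigl[\frac{3(1+u)}{3-y}-2c_0\Bigr].
\]
The bracket must be positive, so we may replace $e_2(A)$ by $y^2/2$. As $u+y>1$,
\[
c_0+c_1\le c_1+(u+y)c_0<x,\qquad\text{where }x=\frac{3y\,(1+\rho(1-y))}{2(3-y)}.
\]
Thus $c_1\le x$ and $c_{\ge2}\ge1-x$, and \eqref{eq:goal} follows from
\[
x(2\rho-1)\le(1+y)\rho-1.
\]
For fixed $y$, the left side is convex in $\rho$ and the right side is affine, so it suffices to check the two endpoints. At $\rho=1$ the inequality is $3(2-y)\le2(3-y)$, which holds. At $\rho=3/(1+y)$ it is $3y(2-y)(5-y)\le2(3-y)(1+y)^2$. Here the right side exceeds the left by
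\[
6-20y+23y^2-5y^3\ge6-20y+18y^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $q_1,q_2$ be the two largest coordinates, $R=\{3,\dots,n\}$ and $m=n-2$. Then $O_R=1$. Define
\[
z=\P(N_R=0)=\P(N_R=1)\le\tfrac12,\qquad\tau=\sum_{i\in R}o_i^2\in[\tfrac1m,1],\qquad\beta_\ell=\P(N_{\{1,2\}}=\ell).
\]
Conditioning on the first two trials gives $\Phi(q)=1-2z+z(q_1+q_2)$ and
\[
\partial_1\Phi=\partial_2\Phi=z,\qquad\partial_i\Phi=z(1+o_i)\bigl(\beta_1+\beta_0(1-o_i)\bigr)\quad\text{for }i\in R.
\]
Since $q_i(1+o_i)=o_i$, the intercept $g=g(q)$ equals
\begin{equation}\label{eq:gboundary}
g=1-2z-\sum_{i\in R}q_i\,\partial_i\Phi=1-2z-z\bigl(\beta_1+\beta_0(1-\tau)\bigr).
\end{equation}
We choose
\[
\hat\lambda_1=\hat\lambda_2=\tfrac12,\qquad\hat\lambda_i=\partial_i\Phi(q)+g\,(1+o_i)\quad\text{for }i\in R.
\]
Clearly $\hat\lambda\ge\nabla\Phi(q)$. The sum $\hat\Gamma$ of its coordinates is $\Gamma(q)+(1-2z)+(n-1)g$, which gives the lower bound in the statement.

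\paragraph{The plane lies above $\Phi$.}
Define $f$ with $\lambda=\hat\lambda$. Condition \eqref{eq:order} holds on $R$, by Lemma~\ref{lem:basic}(c) and the formula for $\partial_i\Phi$. By \eqref{eq:gboundary}, $f(R)=0$. If $f$ were positive on some subset of $R$, an inclusion-maximal maximizer $A$ would be a proper subset. Claim~\ref{cl:small} would then give $O_A+o_j>1$ for some $j\in R\setminus A$, contradicting $O_R=1$. Hence $\Phi(r_R)\le\hat\lambda\cdot r_R$ for every $r\le q$.

Fix $r\le q$, and let $p_\ell$ be the probability of $\ell$ successes in $R$ under $r$. The odds in $R$ sum to at most one, so $p_1\le p_0$ and thus $p_1\le1/2$. The difference $\Phi(r)-\Phi(r_R)$ is affine in each of $r_1$ and $r_2$. At the corners $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ it equals $0$, $p_1$, $p_1$, $p_0+p_1$. It is therefore at most $(r_1+r_2)/2$, and $\Phi(r)\le\hat\lambda\cdot r$ follows. For $r\ge q$, Lemma~\ref{lem:basic}(b) gives
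\[
\Phi(r)\le\Phi(q)+\nabla\Phi(q)\cdot(r-q)\le\hat\lambda\cdot q+\hat\lambda\cdot(r-q)=\hat\lambda\cdot r.
\]

\paragraph{The total slope is at most $C$.}
Summing the coordinates of $\hat\lambda$ and using \eqref{eq:gboundary} gives
\begin{equation}\label{eq:total}
\hat\Gamma=1+(m+1)(1-2z)+z\beta_0(m\tau-1).
\end{equation}
We have $1/z=2+\sum_{\ell\ge2}e_\ell(R)$ and $e_2(R)=(1-\tau)/2$. So $g>0$ and \eqref{eq:tail} imply
\[
\beta_1+\beta_0(1-\tau)<\tfrac34(1-\tau).
\]
In particular $\tau<1$, which forces $n\ge4$. It also follows that $\beta_0+\beta_1<3/4$. Thus $q_1q_2>1/4$, and $\beta_0\le(1-\sqrt{q_1q_2})^2<1/4$.

Let $z_m=(1+1/m)^{-m}$, so that $z_m>1/e>\beta_0$. By Maclaurin's inequality, each $e_\ell(R)$ is at most its value at equal odds. Keeping only the gap for $\ell=2$ gives $1/z_m-1/z\ge(m\tau-1)/(2m)$. Therefore
\[
2(m+1)(z-z_m)\ge zz_m(m\tau-1)\ge z\beta_0(m\tau-1).
\]
Substituting into \eqref{eq:total}, we find
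\[
\hat\Gamma\le L_n:=n-2(n-1)\Bigl(\frac{n-2}{n-1}\Bigr)^{n-2}.
\]
On the other hand, evaluating $\varphi(s)/s$ at $s=2/n$ gives
\[
C\ge U_n:=\frac n2\Bigl[1-\Bigl(1-\frac2n\Bigr)^{n-1}\Bigl(3-\frac2n\Bigr)\Bigr].
\]
It remains to show that $L_n\le U_n$. For small $n$ we compute both sides.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$n$&4&5&6&7\\
\midrule
$L_n$ (rounded up)&1.334&1.625&1.904&2.178\\
$U_n$ (rounded down)&1.375&1.657&1.946&2.238\\
\bottomrule
\end{tabular}
\end{center}
For $n\ge8$, the expansion $\ln z_m=-1+\sum_{\ell\ge1}\frac{(n-1)^{-\ell}}{\ell(\ell+1)}$ gives $z_m\ge e^{-1}\bigl(1+\frac1{2(n-1)}\bigr)$. The inequality $-\ln(1-x)\ge2x/(2-x)$ gives $(1-2/n)^{n-1}\le e^{-2}$. Hence
\[
L_n\le\Bigl(1-\frac2e\Bigr)n+\frac1e<0.265n+0.368<0.296n+0.135<\frac{1-3e^{-2}}2\,n+e^{-2}\le U_n.\qedhere
\]
\end{proof}

\section{General Priors and Position Auctions}\label{sec:general}

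The upper bound in the proof of Theorem~\ref{thm:main} uses only the inequalities in \eqref{eq:F}. It therefore holds for bidders with different priors, as long as each prior is dominated by $F$ in the increasing convex order. Lemma~\ref{lem:prices} also gives a sharp bound when only the means are known.

\begin{proposition}
If $w_1,\dots,w_n$ are independent and nonnegative, with means at most $\mu$, then the second largest has expectation at most $C\mu$. This bound is attained.
\end{proposition}

\begin{proof}
Construct the path as in the proof of Theorem~\ref{thm:main}. Lemma~\ref{lem:prices} with $\gamma=C$ gives $\Phi(q(t))\le\lambda(C)\cdot q(t)$, and we integrate over $t$. Equality holds for i.i.d.\ variables that equal $\mu/s^*$ with probability $s^*$ and $0$ otherwise.
\end{proof}

In contrast, Theorem~\ref{thm:main} does not extend to the sale of several advertising slots. Let the slots have click rates $\alpha_1\ge\alpha_2\ge\cdots$, and let $w_{(k)}$ be the $k$-th highest bid per click. The Vickrey--Clarke--Groves auction collects $\sum_kk(\alpha_k-\alpha_{k+1})w_{(k+1)}$, where the click rate after the last slot is zero \citep{EOS07}.

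\begin{proposition}
Let values be $0$ or $1$ with equal probability, and let there be $n-3$ slots with click rates $2,1,\dots,1$. For all sufficiently large $n$, some asymmetric policy earns strictly more than every symmetric policy in the Vickrey--Clarke--Groves auction.
\end{proposition}

\begin{proof}
The revenue is $w_{(2)}+(n-3)w_{(n-2)}$. Let two bidders learn their values and the others learn nothing. Then $w_{(n-2)}=1/2$ and $\E w_{(2)}=5/8$, so this policy earns $\frac12(n-\frac74)$.

Let $\chi(s)$ be the probability of at most two failures in $n$ trials with success probability $s$. Since bids have mean $1/2$, a symmetric policy earns at most $\frac12\sup_sH(s)$, where
\[
H(s)=\frac{\varphi(s)+(n-3)\chi(s)}s.
\]
It suffices to show that $\sup_sH(s)\le n-2+o(1)$. Put $\varepsilon=1-s$. If $\varepsilon\le n^{-5/4}$, then $H\le(n-2)/(1-\varepsilon)=n-2+o(1)$. If $\varepsilon\ge1/4$, then $\varphi(s)\le ns/2$ and $\chi(s)\le n^2s^{n-2}$ give $H\le n/2+o(1)$.

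For the remaining range, consider three disjoint groups of $k=\lfloor n/3\rfloor$ trials. Each contains a failure with probability at least $k\varepsilon/(1+k\varepsilon)$. Hence
\[
\frac{1-\chi(s)}\varepsilon\ge\frac{k^3\varepsilon^2}{(1+k\varepsilon)^3}.
\]
The right side first increases and then decreases in $\varepsilon$. As $n$ grows, it tends to infinity at $\varepsilon=n^{-5/4}$ and to $4$ at $\varepsilon=1/4$. So for large $n$ we have $\chi(s)\le1-2\varepsilon$ throughout this range, and $H\le(1+(n-3)(1-2\varepsilon))/(1-\varepsilon)\le n-2$.
\end{proof}

\section{Further Research Directions}

We have shown that a seller who runs a second-price auction gains nothing from informing identical bidders differently, while a seller of unequal slots can gain. Between these two cases lies the uniform-price auction for $k$ identical units, whose revenue depends on a single order statistic. Is a symmetric policy optimal there? An analogue of Lemma~\ref{lem:prices} would suffice, but our analysis of the vertices in Section~\ref{sec:vertices} is specific to the second-highest bid.

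A second question concerns reserve prices. A reserve adds a term that depends on the highest bid, and Example~\ref{ex:welfare} shows that terms of this kind can favor asymmetry. We do not know whether a common reserve does so.

Finally, bidders may have different priors. The bound of Section~\ref{sec:general} then remains valid but need not be tight. It would be interesting to know whether path-dependent prices can characterize the optimal policy in that setting, or lead to an efficient algorithm for computing it.

\end{document}
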